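\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}

\title[Optimal constants in the quantitative P\'al inequalities]{The optimal constants in the three quantitative P\'al inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of P\'al, a planar convex body of minimal width one has at least the area of the equilateral triangle of height one. Lucardesi and Zucco showed that the excess of area controls linearly the excess of inradius, the Hausdorff asymmetry and the Fraenkel asymmetry. We prove that the best constants in these three inequalities are $\sqrt3/2$, $2/(3\sqrt3)$ and $7/25$. Only equilateral triangles give equality, and all three constants are approached along one family of kites.
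\end{abstract}

\maketitle

\section{Introduction}

In 1921 P\'al \cite{pal} settled the convex case of Kakeya's needle problem. He proved that, for every planar convex body $K$ with area $|K|$ and minimal width $\omega(K)$, the \emph{deficit}
\[
\delta(K):=\frac{|K|}{\omega^2(K)}-\frac1{\sqrt3}
\]
is non-negative, and that it vanishes only for equilateral triangles.

Lucardesi and Zucco \cite{lz} made this statement quantitative. They compared the deficit with three measures of the distance from an equilateral triangle:
\[
\eta(K):=\frac{r(K)}{\omega(K)}-\frac13,\qquad
\alpha(K):=\min_E\frac{d_{\mathcal H}(K,E)}{\omega(K)},\qquad
\mathcal A(K):=\min_E\frac{|K\Delta E|}{\omega^2(K)}.
\]
Here $r$ is the inradius, $d_{\mathcal H}$ is the Hausdorff distance, and $E$ runs over the equilateral triangles with $\omega(E)=\omega(K)$. Their three theorems read
\begin{equation}\label{old}
\delta\ge\frac{\eta}{\sqrt5},\qquad
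\delta\ge\frac{\alpha}{25\sqrt5},\qquad
\delta\ge\frac{\mathcal A}{25(3\sqrt3+2)\sqrt5}.
\end{equation}
They also showed that the exponent $1$ cannot be lowered, and pointed out that the constants are not optimal.

Stability results have since been obtained on the sphere \cite{frsa}, for horocyclically convex bodies in the hyperbolic plane \cite{bfs}, and for ball convex bodies in all planes of constant curvature \cite{fosa}. These works concern the order of the estimate, and to our knowledge the best constants in \eqref{old} have not been determined in the literature. For the planar isoperimetric inequality, a sharp result in terms of the Hausdorff distance is due to Alvino, Ferone and Nitsch \cite{afn}.

We find the three best constants. The first one follows rather quickly from a classical inequality of Kubota and Hemmi \cite{kh}.

\begin{theorem}[Optimal constant for the inradius]\label{teo1}
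Every planar convex body $K$ satisfies
\[
\delta(K)\ge\frac{\sqrt3}{2}\,\eta(K),
\]
with equality only for equilateral triangles. The constant is optimal.
\end{theorem}

The next two theorems are the main results of the paper.

\begin{theorem}[Optimal constant for the Hausdorff asymmetry]\label{teo2}
Every planar convex body $K$ satisfies
\[
\delta(K)\ge\frac{2}{3\sqrt3}\,\alpha(K),
\]
with equality only for equilateral triangles. The constant is optimal.
\end{theorem}

\begin{theorem}[Optimal constant for the Fraenkel asymmetry]\label{teo3}
Every planar convex body $K$ satisfies
\[
\delta(K)\ge\frac{7}{25}\,\mathcal A(K),
\]
with equality only for equilateral triangles. The constant is optimal.
\end{theorem}

\begin{remark}[Size of the constants]
The constants in \eqref{old} are approximately $0.447$, $0.018$ and $0.0025$. The optimal ones are approximately $0.866$, $0.385$ and $0.28$. They remain optimal among bodies arbitrarily close to an equilateral triangle.
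\end{remark}

The proofs in \cite{lz} start from the classical subset of $K$ formed by an inscribed disk and three caps. We start instead from a convex hexagon $H\subset K$ whose main diagonals have length $\omega(K)$ and meet at one point at angles $\pi/3$. Such hexagons depend on three parameters, and both their area and their convexity are described by quadratic polynomials. Those with threefold symmetry, and curved analogues of them, appear in \cite{frs,fosa,bog} as subsets of a symmetrically rearranged cap body. Here the hexagon has to lie in $K$ itself, and the optimal constants come from hexagons without this symmetry.

In Section~\ref{sec-hex} we construct the hexagon and collect its properties. Section~\ref{sec-r} contains the inequality for the inradius. In Section~\ref{sec-cover} we estimate how much of a well placed equilateral triangle the hexagon leaves uncovered. The inequalities of Theorems~\ref{teo2} and~\ref{teo3} are proved in Section~\ref{sec-asym}, and the optimality of all the constants in Section~\ref{sec-sharp}.

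\section{Estimates for an inner hexagon}\label{sec-hex}

All the quantities above are scale invariant, so until the end of Section~\ref{sec-asym} we assume $\omega(K)=1$. For a convex body $J$ of any width, $h_J$ denotes its support function and
\[
D(J):=\sqrt3\,|J|-1.
\]
In particular $D(K)=\sqrt3\,\delta(K)$. The indices $i,j,k$ always form a permutation of $1,2,3$. By $e_1,e_2,e_3$ we denote unit vectors with zero sum, in counterclockwise order, so that $e_i\cdot e_j=-1/2$.

For $x,y\ge0$ let $x*y:=xy/(x+y)$, with $0*0:=0$. This function is continuous, non-decreasing in each variable, and at most $(x+y)/4$.

\begin{lemma}[The hexagon]\label{lem-hex}
There are a choice of the origin and of $e_1,e_2,e_3$, and numbers $v_i,m_i\ge0$, such that
\begin{gather}
v_i+m_i=1,\qquad m_i\ge v_j*v_k,\qquad v_i\ge m_j*m_k,\label{convex}\\
v_1+v_2+v_3\ge 3/2,\label{half}
\end{gather}
and the points $V_i:=v_ie_i$ and $M_i:=-m_ie_i$ belong to $K$. The polygon $H:=V_1M_3V_2M_1V_3M_2$ is convex, possibly with flat angles or repeated vertices.
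\end{lemma}

\begin{proof}
We first find three concurrent chords, by a continuity argument of the kind used for six-partitions in \cite{buck}. Suppose that $K$ is strictly convex, with width at least $1$. For each direction $u(\theta)=(\cos\theta,\sin\theta)$ there is a unique longest chord parallel to $u(\theta)$, and it depends continuously on $\theta$. Its length is at least $1$, because $K-K$ contains the unit disk.

Any two of these chords meet. Otherwise they would be opposite sides of a convex quadrilateral in $K$. For one of them the two adjacent angles would add up to at least $\pi$. The nearby parallel chords would then be at least as long, contradicting uniqueness.

Write the line containing the chord as $\{p:\ p\cdot u(\theta+\pi/2)=g(\theta)\}$. Since $g(\theta+\pi)=-g(\theta)$, the function $g(\theta)+g(\theta+2\pi/3)+g(\theta+4\pi/3)$ has a zero. There the three lines are concurrent, and hence so are the three chords. By approximation from outside, every convex body of width $1$ contains a point, which we take as the origin, lying on three chords $[-m_i^0e_i,v_i^0e_i]$ of length at least $1$.

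The point $-(v_j^0*v_k^0)e_i$ lies on the segment $[v_j^0e_j,v_k^0e_k]$, so $m_i^0\ge v_j^0*v_k^0$. Likewise $v_i^0\ge m_j^0*m_k^0$. Among all $v_i\in[0,v_i^0]$, $m_i\in[0,m_i^0]$ satisfying the inequalities in \eqref{convex} and $\ell_i:=v_i+m_i\ge1$, choose those minimizing $\ell_1+\ell_2+\ell_3$. Suppose that the largest $\ell_i$ exceeds $1$. Since
\[
v_j*v_k+m_j*m_k\le(\ell_j+\ell_k)/4<\ell_i,
\]
one of $v_i,m_i$ is strictly above its lower bound. We can decrease it slightly without violating any constraint, a contradiction. This proves \eqref{convex}. Replacing each $e_i$ by $-e_i$ exchanges $v$ and $m$, so we may also assume \eqref{half}.

If the six numbers are positive, \eqref{convex} says that the star-shaped polygon $H$ has no reflex angle. If one of them vanishes, say $v_1=0$, then $m_2m_3=0$, say $m_2=0$. In this case $H$ is the parallelogram $M_3V_2M_1V_3$.
\end{proof}

We fix such a hexagon $H\subset K$ and change variables. With $\bar v:=(v_1+v_2+v_3)/3$, set
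\[
\beta:=1-\tfrac32\bar v,\qquad x_i:=\tfrac34(\bar v-v_i),\qquad b_i:=\beta+x_i,
\]
\[
q:=\Big(\tfrac23\sum_i x_i^2\Big)^{1/2},\qquad \Omega:=q^2-\beta^2 .
\]
Then $\sum x_i=0$, which gives $|x_i|\le q$ and $x_ix_j=x_k^2-\frac34q^2$. Moreover
\begin{equation}\label{vm}
v_i=\tfrac23-\tfrac23\beta-\tfrac43x_i,\qquad m_i=\tfrac13+\tfrac23\beta+\tfrac43x_i .
\end{equation}
The numbers $\beta=\frac13\sum b_i$ and $x_i$ are linear forms in $b=(b_1,b_2,b_3)$. If $b=0$, then $H$ is an equilateral triangle of width $1$.

\begin{lemma}\label{lem-par}
We have
\[
0\le\beta\le\tfrac14,\qquad b_i+\Omega\ge0,\qquad D(H)=\beta+2\Omega .
\]
\end{lemma}

\begin{proof}
By \eqref{vm}, $Q:=v_1v_2+v_2v_3+v_3v_1=\frac43\big((1-\beta)^2-q^2\big)$. Adding the areas of the six triangles with a vertex at the origin, we get
\begin{equation}\label{areaH}
1+D(H)=\tfrac34\sum_{i\ne j}v_jm_i=\tfrac32(3\bar v-Q)=1+\beta+2\Omega .
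\end{equation}
By \eqref{convex},
\[
0\le m_i(v_j+v_k)-v_jv_k=v_j+v_k-Q=\tfrac43(b_i+\Omega).
\]
The same quantity also equals $2\beta(1-m_i)+m_i^2-m_jm_k$. Taking for $m_i$ the smallest of the three, which is at most $1/2$, we obtain $\beta\ge0$. The bound $\beta\le1/4$ is \eqref{half}.
\end{proof}

For $c\in\mathbb R^3$ let
\[
\Sigma(c):=c_1+c_2+c_3,\qquad G(c):=\Big(\tfrac12\sum_{i<j}(c_i-c_j)^2\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality, applied to $\sum(c_i-\Sigma(c)/3)x_i$, gives
\begin{equation}\label{cs}
c\cdot b\le\Sigma(c)\beta+G(c)q .
\end{equation}
We call $c$ \emph{admissible} if
\[
\max_i c_i\le\tfrac12,\qquad \Sigma(c)>-\tfrac32,\qquad G(c)^2+3\Sigma(c)<\tfrac94 .
\]

\begin{lemma}[Linear forms]\label{lem-lin}
If $c$ is admissible and $b\ne0$, then $c\cdot b<\frac32D(H)$.
\end{lemma}

\begin{proof}
If $\Omega>0$, Lemma~\ref{lem-par} gives
\[
\tfrac32D(H)-c\cdot b=\sum_i\big(\tfrac12-c_i\big)(b_i+\Omega)+\big(\tfrac32+\Sigma(c)\big)\Omega>0 .
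\]
If $\Omega\le0$, then $0<\beta\le1/4$, so $D(H)\ge\beta+\Omega/(2\beta)=(\beta^2+q^2)/(2\beta)$. By \eqref{cs},
\[
\tfrac32D(H)-c\cdot b\ge\big(\tfrac34-\Sigma(c)\big)\beta-G(c)q+\frac{3q^2}{4\beta}
\ge\big(\tfrac34-\Sigma(c)-\tfrac13G(c)^2\big)\beta>0.\qedhere
\]
\end{proof}

The choice $c=0$ shows that $D(H)>0$ unless $b=0$, which recovers P\'al's theorem.

Finally we introduce the comparison triangles. For $\gamma\in\mathbb R$ let $o_\gamma$ be the point with $o_\gamma\cdot e_i=-\gamma x_i$ for all $i$; it exists because $\sum x_i=0$. Let $E_\gamma$ be the equilateral triangle of width $1$ with vertices $W_i:=o_\gamma+\frac23e_i$. The midpoint of the side opposite to $W_i$ is $N_i:=W_i-e_i$, so that
\[
Z_i:=V_i-W_i=M_i-N_i .
\]
By \eqref{vm}, the components of these vectors are linear forms in $b$:
\begin{equation}\label{mud}
\mu_i:=-Z_i\cdot e_i=\tfrac23\beta+\big(\tfrac43-\gamma\big)x_i,\qquad
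d_{ji}:=Z_j\cdot e_i=\tfrac13\beta+\gamma x_i+\tfrac23x_j .
\end{equation}
We shall use three values of $\gamma$:
\begin{equation}\label{values}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\gamma&\mu_i&d_{ji}\\ \hline
2/3&\frac23b_i&\frac13(b_i+b_j-b_k)\\
17/21&\frac1{21}(12b_i+b_j+b_k)&\frac1{21}(9b_i+6b_j-8b_k)\\
11/12&\frac1{12}(6b_i+b_j+b_k)&\frac1{12}(6b_i+3b_j-5b_k)
\end{array}
\end{equation}

\section{Proof of the optimal inequality for the inradius}\label{sec-r}

Let $P$ be the perimeter of $K$. By Cauchy's formula $P\ge\pi$. We use the following theorem of Kubota and Hemmi \cite{kh}, which is also recalled in \cite[p.~791]{hem}: if $\omega(K)=1$ and $\pi\le P\le2\sqrt3$, then
\begin{equation}\label{KH}
|K|\ge f(P):=\tfrac12\big(P-\sqrt3\sec^2\theta\big),
\end{equation}
where $\theta\in[0,\pi/6]$ solves $6(\tan\theta-\theta)=P-\pi$. We combine it with the elementary inequality $r(K)\le2|K|/P$.

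\begin{proof}[Proof of the inequality in Theorem~\ref{teo1}]
If $P\ge2\sqrt3$, then $r(K)\le|K|/\sqrt3$, that is, $\eta\le\delta/\sqrt3$. The claim follows, with equality only if $\delta=0$.

Let $P<2\sqrt3$. It suffices to show that $2|K|/P<2|K|/\sqrt3-1/3$, or equivalently
\[
|K|>g(P):=\frac{P}{2\sqrt3\,(P-\sqrt3)} .
\]
We have $f(2\sqrt3)=g(2\sqrt3)=1/\sqrt3$. In view of \eqref{KH}, it is therefore enough to check that $f'<g'$ on $(\pi,2\sqrt3)$. Put $s=\sqrt3\tan\theta\in(0,1)$. Since $dP/ds=2\sqrt3s^2/(3+s^2)\le\sqrt3/2$, we have $P-\sqrt3\ge\sqrt3(1+s)/2\ge\sqrt{3s}$. Hence
\[
-f'(P)=\frac{3-3s+s^2}{6s}>\frac1{6s}\ge\frac1{2(P-\sqrt3)^2}=-g'(P).\qedhere
\]
\end{proof}

\section{A covering estimate for the hexagon}\label{sec-cover}

The inequality for the Fraenkel asymmetry reduces to the following statement about $H$ alone.

\begin{proposition}\label{prop-cover}
If $b\ne0$, there is $\gamma\in\{2/3,\,17/21\}$ such that
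\[
\sqrt3\,|E_\gamma\setminus H|<\tfrac97D(H).
\]
\end{proposition}

We first bound the left-hand side by a convex function. For arbitrary $(b,C)\in\mathbb R^3\times\mathbb R^3$, with $\mu_i$ and $d_{ji}$ the linear forms in \eqref{mud}, define
\[
F_\gamma(b,C):=\sum_{i\ne j}\int_0^1\!\!\int_0^1\big((1-s)d_{ji}-s\mu_i+tC_k\big)_+\,ds\,dt .
\]
The sum has six terms. The function $F_\gamma$ is subadditive and positively $1$-homogeneous on $\mathbb R^6$.

\begin{lemma}\label{lem-sweep}
We have $\sqrt3\,|E_\gamma\setminus H|\le F_\gamma(b,C)$, where
\begin{equation}\label{Ck}
C_k=-\tfrac23\Omega+2\big(\gamma-\tfrac23\big)\big(\beta x_k+q^2-2x_k^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $\Psi:\partial E_\gamma\times[0,1]\to\mathbb R^2$ over the half side $[W_j,N_i]$ by
\[
\Psi(s,t)=(1-s)(W_j+tZ_j)+s(N_i+tZ_i),\qquad s,t\in[0,1].
\]
This is a homotopy from $\partial E_\gamma$ to $\partial H$. Let $J=\pm\det(\partial_s\Psi,\partial_t\Psi)$, with the plus sign when $W_j\to N_i$ is the counterclockwise direction. Every interior point of $E_\gamma$ outside $H$ has winding number $1$ at $t=0$ and $0$ at $t=1$. By the degree formula, almost every such point has a preimage at which $J>0$. The area formula then gives
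\[
|E_\gamma\setminus H|\le\sum_{i\ne j}\int_0^1\!\!\int_0^1J_+\,ds\,dt .
\]

The half side has length $1/\sqrt3$ and inner normal $e_i$. Expanding the determinant, we find
\[
\sqrt3\,J=(1-s)d_{ji}-s\mu_i+tC_k,\qquad C_k=\sqrt3\det(Z_{k+1},Z_{k+2}),
\]
with indices modulo $3$. Since $\det(e_{k+1},e_{k+2})=\sqrt3/2$, the product rule for determinants gives $C_k=2(\mu_i\mu_j-d_{ij}d_{ji})$. Substituting \eqref{mud}, together with $x_i+x_j=-x_k$ and $x_ix_j=x_k^2-\frac34q^2$, we obtain \eqref{Ck}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cover}]
We need a few values of $F_\gamma$. For $\mu\ge0$, the integral $\int_0^1((1-s)d-s\mu)_+\,ds$ equals $d^2/(2d+2\mu)$ if $d>0$, and vanishes otherwise. So \eqref{values} gives
\begin{gather*}
F_{2/3}\big((1,0,0),0\big)=\tfrac19+\tfrac13=\tfrac49,\qquad
F_{2/3}\big((1,1,0),0\big)=\tfrac13,\\
F_{17/21}\big((1,0,0),0\big)=\tfrac9{49}+\tfrac{12}{49}=\tfrac37,
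\end{gather*}
and the same holds after permuting the coordinates. At $\one=(1,1,1)$ we have $d_{ji}=1/3$ and $\mu_i=2/3$ for every $\gamma$. Hence, for $0\le\lambda\le1/3$,
\begin{align*}
F_\gamma(\one,\lambda\one)&=3\int_0^1\big(\tfrac13+t\lambda\big)^2dt=\tfrac13+\lambda+\lambda^2\le\tfrac13+\tfrac43\lambda,\\
F_\gamma\big(-\one,-\tfrac23\one\big)&=3\int_0^1\tfrac49(1-t)^2\,dt=\tfrac49 .
\end{align*}
Also $F_\gamma(0,R)=\sum_k(R_k)_+$ for every $R\in\mathbb R^3$.

Let $y_1\ge y_2\ge y_3\ge3\lambda\ge0$. Writing $y=(y_1-y_2)(1,0,0)+(y_2-y_3)(1,1,0)+y_3\one$ and using subadditivity, we get
\begin{equation}\label{sorted}
F_{2/3}(y,\lambda\one)\le\tfrac49y_1-\tfrac19y_2+\tfrac43\lambda .
\end{equation}

By Lemma~\ref{lem-sweep} it suffices to estimate $F:=F_\gamma(b,C)$, with $C$ as in \eqref{Ck}. This number is symmetric in $b_1,b_2,b_3$, so we may assume $b_1\ge b_2\ge b_3$. We distinguish three cases according to the size of $q$.

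\smallskip
\emph{(Small $q$) $q\le\beta$.} Here $\beta>0$ and $\Omega\le0$. Take $\gamma=2/3$. Then $C=\lambda\one$, where
\[
0\le\lambda=-\tfrac23\Omega=\tfrac23(\beta+q)(\beta-q)\le\tfrac13(\beta-q)\le\tfrac13b_3 .
\]
By \eqref{sorted} and \eqref{cs}, $F\le\frac13\beta+\frac{\sqrt{21}}9q-\frac89\Omega$. Since $\frac{18}7+\frac89<\frac72\le\frac7{8\beta}$, we obtain
\[
\frac97D(H)-F\ge\frac{20}{21}\beta-\frac{\sqrt{21}}9q+\frac{7\Omega}{8\beta}
=\frac1\beta\Big(\frac{13}{168}\beta^2-\frac{\sqrt{21}}9\beta q+\frac78q^2\Big).
\]
This is positive, because the discriminant is $\frac7{27}-\frac{13}{48}<0$.

\smallskip
\emph{(Intermediate $q$) $\beta<q\le\frac74\beta$.} Take again $\gamma=2/3$. Now $\Omega>0$ and
\begin{equation}\label{split}
\big(b,-\tfrac23\Omega\one\big)=(b+\Omega\one,0)+\Omega\big(-\one,-\tfrac23\one\big).
\end{equation}
The vector $b+\Omega\one$ has non-negative entries by Lemma~\ref{lem-par}. From \eqref{sorted} and $b_1\le\beta+q\le\frac{11}4\beta$ we get
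\[
F\le\tfrac49(b_1+\Omega)+\tfrac49\Omega\le\tfrac{11}9\beta+\tfrac89\Omega<\tfrac97(\beta+2\Omega).
\]

\smallskip
\emph{(Large $q$) $q>\frac74\beta$.} Take $\gamma=17/21$. Then $\Omega>0$ and $C=-\frac23\Omega\one+R$, with $R_k=\frac27(\beta x_k+q^2-2x_k^2)$. The three numbers $R_k$ have zero sum, and $q<\frac73(q-\beta)$. Therefore
\[
F_\gamma(0,R)=\max_k|R_k|\le\tfrac27q(q+\beta)\le\tfrac23\Omega .
\]
Using \eqref{split} once more, we conclude that
\[
F\le\tfrac37\sum_i(b_i+\Omega)+\tfrac49\Omega+\tfrac23\Omega
=\tfrac97(\beta+\Omega)+\tfrac{10}9\Omega<\tfrac97(\beta+2\Omega).\qedhere
\]
\end{proof}

\section{Proofs of the optimal inequalities for the asymmetries}\label{sec-asym}

\begin{proof}[Proof of the inequality in Theorem~\ref{teo3}]
Let $E$ be the triangle given by Proposition~\ref{prop-cover} if $b\ne0$, and let $E=H$ if $b=0$. Since $H\subset K$,
\[
\sqrt3\,|K\Delta E|=D(K)+2\sqrt3\,|E\setminus K|\le D(K)+\tfrac{18}7D(H)\le\tfrac{25}7D(K).
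\]
Equality forces $b=0$ and $K=H$.
\end{proof}

For the Hausdorff distance we must also control the part of $K$ outside $H$. We do so by translating the comparison triangle towards the sides of $H$ beyond which $K$ extends.

Let $L_{ji}$ be the linear function on the plane defined by
\[
L_{ji}(se_j-te_i):=m_is+v_jt .
\]
It equals $v_jm_i$ on the side $[V_j,M_i]$. Set
\[
\e_{ji}:=\max_KL_{ji}-v_jm_i\ge0,\qquad \e_i:=\e_{ji}+\e_{ki},\qquad \e:=\e_1+\e_2+\e_3 .
\]
The gradient of $\frac{\sqrt3}2L_{ji}$ is the outer unit normal of that side multiplied by its length. So $\frac{\sqrt3}4\sum_{i\ne j}\max_KL_{ji}$ is the mixed area of $K$ and $H$. This is at most $|K|$, by the monotonicity of mixed areas \cite[Section~5.1]{sch}. By \eqref{areaH} it follows that
\begin{equation}\label{eps}
\e\le\tfrac43\big(D(K)-D(H)\big).
\end{equation}

The next lemma bounds $h_K$ in the nine directions $-e_i$ and $u_{ji}:=\frac23(e_j-e_i)$.

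\begin{lemma}\label{lem-supp}
If $v_j\ge v_k$, then $h_K(-e_i)\le A+2\e_i+\frac12\e_k$, where
\[
A=\begin{cases}
m_i+\frac13(b_k-b_i)&\text{if }v_j<1/2,\\
\max\{m_i,v_j/2\}&\text{if }v_j\ge1/2.
\end{cases}
\]
For all $i\ne j$ we have $h_K(u_{ji})\le B+2\e_i+\e_k$, where
\[
B=\begin{cases}
\frac23(1+D(H))+v_j-v_i&\text{if }v_j\le v_i,\\
\max\{v_j,m_i\}&\text{if }v_j>v_i.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $p=se_j-te_i\in K$, with $s,t\in\mathbb R$. Then $p\cdot u_{ji}=s+t$ and $y:=-p\cdot e_i=s/2+t$. At the point $p$ we have
\begin{align*}
L_{ji}&=m_is+v_jt=v_jy+(m_i-v_j/2)s,\\
L_{ki}&=v_k(s+t)-m_is=v_ky-(m_i-v_k/2)s,\\
L_{jk}&=m_k(s+t)-v_jt=(m_k-v_j)y+\tfrac12(m_k+v_j)s .
\end{align*}
We also set $T:=v_jm_i+m_k(v_j-m_i)$. The inequality $m_i\ge v_j*v_k$ gives
\begin{equation}\label{T}
T\ge v_j-m_i .
\end{equation}

\smallskip
\emph{(Direction $-e_i$).} Put $\sigma=v_j+v_k$ and $\tau=v_j-v_k\ge0$. By \eqref{half}, $\sigma\ge1/2$. Note that $L_{ji}+L_{ki}=\sigma y-\tau s/2$.

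(a) Let $v_j<1/2$. We use the identity
\[
2v_jy=(1+\tau)(L_{ji}+L_{ki})+\tau L_{jk}.
\]
Here $\tau\le v_j$, and $1+\tau\le4v_j$ because $3v_j+v_k\ge2\sigma\ge1$. Therefore
\[
y-2\e_i-\tfrac12\e_k\le\frac{(1+\tau)\sigma m_i+\tau v_jm_k}{2v_j}
=m_i+\frac\tau2\Big(m_k-\frac{(1-\sigma)m_i}{v_j}\Big)\le m_i+\frac\tau2,
\]
since $\sigma<1$. Moreover $v_j<1/2\le\bar v$, so $\tau\le\frac12(v_i-v_k)=\frac23(b_k-b_i)$.

(b) Let $1/2\le v_j\le2m_i$. If $s\ge0$, then $v_jy\le L_{ji}\le v_jm_i+\e_i$. If $s\le0$, then $\sigma y\le L_{ji}+L_{ki}\le\sigma m_i+\e_i$. In both cases $y\le m_i+2\e_i$.

(c) Let $v_j\ge1/2$ and $v_j>2m_i$. We use the identity
\[
2Ty=(m_k+v_j)L_{ji}+(v_j-2m_i)L_{jk}.
\]
By \eqref{T}, $0<v_j-2m_i\le T$. We claim that $m_k+v_j\le4T$. If $m_k\le v_j$, this follows from $T\ge v_j-m_i>v_j/2$. If $m_k>v_j$, then
\[
T=m_kv_j-m_i(m_k-v_j)\ge\tfrac12v_j(m_k+v_j)\ge\tfrac14(m_k+v_j).
\]
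Subtracting the same identity at the point $V_j$, where $y=v_j/2$, we obtain $y\le v_j/2+2\e_{ji}+\frac12\e_{jk}$.

\smallskip
\emph{(Direction $u_{ji}$).} We no longer assume $v_j\ge v_k$.

(d) Let $v_j\le v_i$. We have $s+t=L_{jk}+L_{ji}+L_{ki}$. The bound follows since, by \eqref{areaH},
\[
v_jm_k+v_jm_i+v_km_i=3\bar v-Q+v_j-v_i=\tfrac23(1+D(H))+v_j-v_i .
\]

(e) Let $v_j>v_i$ and $v_j\ge m_i$. We use the identity
\[
T(s+t)=v_jL_{ji}+(v_j-m_i)L_{jk}.
\]
We claim that $T\ge v_j/2$. This is clear if $m_i\ge1/2$. Otherwise $v_i>m_i$, and $m_k\ge v_i*v_j\ge v_i/2$ gives
\[
\frac T{v_j}=m_i+m_k\Big(1-\frac{m_i}{v_j}\Big)\ge m_i+\frac{v_i}2\Big(1-\frac{m_i}{v_i}\Big)=\frac12 .
\]
Subtracting the identity at $V_j$ and using \eqref{T}, we obtain $s+t\le v_j+2\e_{ji}+\e_{jk}$.

(f) Let $v_j>v_i$ and $v_j<m_i$. The argument in (e) uses only \eqref{convex}, which is symmetric in $v$ and $m$. Since $m_i>m_j$ and $m_i>v_j$, it applies to $-K$ and $-H$ with $i$ and $j$ exchanged. It yields $s+t\le m_i+2\e_{ji}+\e_{ki}\le m_i+2\e_i$.
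\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{teo2}]
Take $\gamma=11/12$, and consider the following linear forms $c\cdot b$. The entries of $c$ are listed in the order $(i,j,k)$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
\text{form}&c&\Sigma(c)&G(c)^2\\ \hline
\phi_1=\mu_i&\frac1{12}(6,1,1)&\frac23&\frac{25}{144}\\
\phi_2=-d_{ji}&\frac1{12}(-6,-3,5)&-\frac13&\frac{97}{144}\\
\phi_3=\mu_i+\frac13(b_k-b_i)&\frac1{12}(2,1,5)&\frac23&\frac{13}{144}\\
\phi_4=-\frac23\beta-\frac{11}{18}x_i-\frac{13}{18}x_j&\frac1{18}(-7,-9,4)&-\frac23&\frac{49}{108}\\
\phi_5=-\frac23\beta+\frac{13}{18}x_i+\frac{11}{18}x_j&\frac1{18}(1,-1,-12)&-\frac23&\frac{49}{108}
\end{array}
\]
All five vectors $c$ are admissible.

We also need the forms $s\mu_j+td_{ji}$, where $s,t\ge0$ and $s^2+st+t^2=1$. For them $c=\frac1{12}(s+6t,\,6s+3t,\,s-5t)$. The entries are at most $1/2$, because $s+t/2\le1$ and $t+s/2\le1$. Furthermore
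\[
0<\Sigma(c)=\tfrac23\sqrt{1-\tfrac34t^2}\le\tfrac23-\tfrac14t^2,\qquad G(c)^2=\tfrac{25}{144}+\tfrac12t^2 .
\]
So these vectors are admissible as well.

Let $\rho$ be the maximum of $\frac23D(H)$ and of the values of all these forms, over all permutations of the indices and all such $(s,t)$. The maximum is attained, so Lemma~\ref{lem-lin} gives
\begin{equation}\label{rho}
0\le\rho\le\tfrac32D(H),\qquad\text{and }\rho<\tfrac32D(H)\text{ if }b\ne0 .
\end{equation}
We set
\[
z:=-(\e_1e_1+\e_2e_2+\e_3e_3),\qquad E:=E_\gamma+z,
\]
and we claim that $d_{\mathcal H}(K,E)\le\rho+\e$.

\smallskip
\emph{($E$ is close to $K$).} Every unit vector has the form $u=se_j-te_i$ for some $i\neq j$, with $s,t$ as above. For such a vector $h_{E_\gamma}(u)=W_j\cdot u$. Since $V_j\in K$,
\[
h_E(u)-h_K(u)\le-Z_j\cdot u+|z|=s\mu_j+td_{ji}+|z|\le\rho+\e .
\]

\smallskip
\emph{($K$ is close to $E$).} The regular hexagon $X:=\operatorname{conv}\{\pm e_1,\pm e_2,\pm e_3\}$ lies in the unit disk, so it suffices to prove that $K\subset E+(\rho+\e)X$. The sides of this polygon have the outer normals $-e_i$ and $u_{ji}$, and $h_X=1$ at each of these vectors. Moreover
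\[
\e-z\cdot e_i=2\e_i+\tfrac12(\e_j+\e_k),\qquad \e+z\cdot u_{ji}=2\e_i+\e_k .
\]
By Lemma~\ref{lem-supp}, it only remains to check that
\begin{equation}\label{last}
A-h_{E_\gamma}(-e_i)\le\rho\qquad\text{and}\qquad B-h_{E_\gamma}(u_{ji})\le\rho .
\end{equation}

We have $h_{E_\gamma}(-e_i)=\frac13+\gamma x_i$. By \eqref{vm} and \eqref{mud}, the first difference in \eqref{last} is one of $\phi_1,\phi_2,\phi_3$. For the second one, note that
\[
h_{E_\gamma}(u_{ji})=\tfrac23+\tfrac{11}{18}(x_i-x_j)=\tfrac23+\tfrac{11}{24}(v_j-v_i).
\]
If $v_j\le v_i$, the difference is $\frac23D(H)+\frac{13}{24}(v_j-v_i)\le\rho$. If $v_j>v_i$, it is one of
\[
v_j-h_{E_\gamma}(u_{ji})=\phi_4,\qquad m_i-h_{E_\gamma}(u_{ji})=\phi_5-\tfrac13(1-4\beta)\le\phi_5 .
\]
This proves \eqref{last}, and with it the claim.

\smallskip
By \eqref{eps} and \eqref{rho} we conclude that
\[
\alpha(K)\le\rho+\e\le\tfrac32D(H)+\tfrac43\big(D(K)-D(H)\big)\le\tfrac32D(K)=\tfrac{3\sqrt3}2\,\delta(K).
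\]
Equality forces $b=0$ and $K=H$.
\end{proof}

\section{Sharpness of the constants}\label{sec-sharp}

We complete the proofs of the three theorems. Let $a=1/\sqrt3$, and let $E$ be the triangle with vertices $(0,1)$ and $(\pm a,0)$. For small $t>0$ let $K_t$ be the kite with vertices
\[
(0,1),\qquad (0,0),\qquad \big(\pm a(1+t/3),\,t\big).
\]
Its area is $a(1+t/3)$. Its long sides have length $2a(1-2t/3)+O(t^2)$, and its short sides have length $a(1+t/3)+O(t^2)$.

The minimal width of a convex polygon is attained orthogonally to a side. The short sides have slope $O(t)$, so the corresponding width is $1+O(t^2)$. For a long side, the width is $2a(1+t/3)(1-t)$ divided by the length of that side, which is again $1+O(t^2)$. Hence
\begin{equation}\label{defkite}
\omega(K_t)=1+O(t^2),\qquad \delta(K_t)=\frac{t}{3\sqrt3}+O(t^2).
\end{equation}

\smallskip
\emph{(Inradius).} A convex kite is circumscribed about a circle, and the perimeter of $K_t$ is $P_t=6a(1-t/3)+O(t^2)$. Thus $r(K_t)=2|K_t|/P_t=\frac13+\frac29t+O(t^2)$. By \eqref{defkite}, $\delta(K_t)/\eta(K_t)\to\sqrt3/2$, so the constant in Theorem~\ref{teo1} is optimal.

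\smallskip
\emph{(Hausdorff asymmetry).} Let $E^t$ be an optimal triangle for $\alpha(K_t)$, and let $d_t=d_{\mathcal H}(K_t,E^t)$. Then $d_t=O(t)$ and $E^t\to E$. The lower side of $E^t$ is therefore the graph of an affine function $\ell$, of slope $o(1)$, over an interval $[\xi_-,\xi_+]$ with $\xi_\pm\to\pm a$.

Since the origin lies in $K_t$, we have $\ell(0)\le d_t+o(t)$. The endpoints of the lower side are within distance $d_t$ of $K_t$, which lies above the graph of $\xi\mapsto t|\xi|/(a(1+t/3))$. Thus $\ell(\xi_\pm)\ge t-d_t+o(t)$. As $\ell(0)\ge\min\ell(\xi_\pm)$, we get $d_t\ge t/2+o(t)$. By \eqref{defkite},
\[
\limsup_{t\to0}\frac{\delta(K_t)}{\alpha(K_t)}\le\frac2{3\sqrt3},
\]
so the constant in Theorem~\ref{teo2} is optimal.

\smallskip
\emph{(Fraenkel asymmetry).} Now let $E^t$ be an optimal triangle for $\mathcal A(K_t)$. At the cost of an error $O(t^2)$ we may rescale it to have width $1$. We have $|E\Delta E^t|=O(t)$. Hence $E^t$ is the image of $E$ under the time-one flow of an infinitesimal rigid motion $Y_t$, with $Y_t\to0$. If $n$ is the outer normal of $E$, then
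\[
|E\Delta E^t|=\int_{\partial E}|Y_t\cdot n|+O(|Y_t|^2).
\]
The integral is a norm on the three-dimensional space of infinitesimal rigid motions, so $Y_t=O(t)$.

Outside disks of radius $O(t)$ around the vertices of $E$, the curves $\partial K_t$ and $\partial E^t$ are graphs over the sides of $E$, with outward heights $t\psi+O(t^2)$ and $Y_t\cdot n+O(t^2)$. Here $\psi(\xi,0)=-|\xi|/a$ on the base. On each of the other two sides $\psi$ is affine, with value $0$ at the apex and $2/3$ at the base. Consequently
\[
\mathcal A(K_t)\ge t\,\min_Y\int_{\partial E}|\psi-Y\cdot n|+O(t^2).
\]

The last integral is convex in $Y$ and invariant under reflection in the vertical axis. It is therefore minimized by a vertical translation $Y=(0,y)$. For $0\le y\le1$ it equals
\[
2a\int_0^1|y-s|\,ds+4a\int_0^1\Big|\frac{2s}3-\frac y2\Big|\,ds=a\Big(\frac72y^2-4y+\frac73\Big).
\]
By convexity, the global minimum is attained at $y=4/7$, and its value is $25a/21$. Together with \eqref{defkite} this gives
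\[
\limsup_{t\to0}\frac{\delta(K_t)}{\mathcal A(K_t)}\le\frac{a/3}{25a/21}=\frac7{25},
\]
so the constant in Theorem~\ref{teo3} is optimal. \qed

\end{document}
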